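\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}

\title{An elementary proof of Sidorenko's inequality\\ for theta substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Im, Li and Liu proved that substituting even generalized theta graphs for the edges of a graph $H$ gives a Sidorenko graph in two situations: when $H$ satisfies the KNRS conjecture and the substitution is uniform, and when $H$ is arbitrary and the numbers of paths meet a divisibility condition. We give short, self-contained proofs of both theorems. The proofs use finite graphs only, need no reduction to regular host graphs, and rest on one application of the Cauchy--Schwarz inequality. They also show that divisibility is unnecessary: it is enough that every path length which is used is used at least $\binom{v(H)}{2}$ times.
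\end{abstract}

\section{Introduction}
How few copies of a fixed graph can a graph of given edge density contain? For graphs $H$ and $G$, let $\hom(H,G)$ count the maps $V(H)\to V(G)$ that send edges to edges, and put $t_H(G)=\hom(H,G)/v(G)^{v(H)}$. Call $H$ \emph{Sidorenko} if
\[
t_H(G)\ge t_{K_2}(G)^{e(H)}\qquad\text{for all graphs }G.
\]
Sidorenko~\cite{Sid91,Sid93}, and in a related form Erd\H{o}s and Simonovits~\cite{ES}, proposed the following.

\begin{conj}[Sidorenko's conjecture]
All bipartite graphs are Sidorenko.
\end{conj}

A counterexample has recently been announced~\cite{OpenAI}, which leaves the problem of deciding which graphs are Sidorenko. Many examples come from a conjecture of Kohayakawa, Nagle, R\"odl and Schacht~\cite{KNRS}. Say that $G$ is \emph{$(\varepsilon,d)$-dense} if each set $U$ of at least $\varepsilon v(G)$ vertices spans at least $d\binom{|U|}{2}$ edges. Call $H$ \emph{KNRS} if for all $d,\eta\in(0,1)$ there is an $\varepsilon=\varepsilon(d,\eta,H)>0$ such that all sufficiently large $(\varepsilon,d)$-dense graphs $G$ have $t_H(G)\ge(1-\eta)d^{e(H)}$.

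\begin{conj}[KNRS conjecture]
All graphs are KNRS.
\end{conj}

This is known for complete multipartite graphs~\cite{KNRS}, odd cycles~\cite{Reiher} and several other families~\cite{BSW,RLi}. Conlon, Kim, Lee and Lee~\cite{CKLL} showed that a KNRS graph becomes Sidorenko when each edge is replaced by $K_{2,t}$, and Chen, Lin and Ma~\cite{CLM} showed the same for a path of fixed even length. An \emph{even generalized theta graph} $\Theta$ is a union of internally disjoint paths of even lengths between two distinct vertices, its \emph{roots}. Let $H[\Theta]$ be obtained from $H$ by replacing each edge with a new copy of $\Theta$ rooted at the ends of that edge. Our first aim is a simple proof of the following theorem of Im, Li and Liu.

\begin{theorem}[{\cite[Theorem 1.3]{ILL}}]\label{thm:uniform}
If $H$ is KNRS and $\Theta$ is an even generalized theta graph, then $H[\Theta]$ is Sidorenko. In particular, so is $\Theta=K_2[\Theta]$.
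\end{theorem}

Im, Li and Liu also treated arbitrary graphs $H$, with theta graphs that vary from edge to edge. We prove that result in a stronger form.

\begin{theorem}\label{thm:nonuniform}
Let $H$ be any graph on $h$ vertices. Form $H'$ by substituting for each edge an even generalized theta graph, which may depend on the edge, and let $m_k$ be the total number of paths of length $2k$ substituted. If for every $k\ge1$ either $m_k=0$ or $m_k\ge\binom h2$, then $H'$ is Sidorenko.
\end{theorem}

In \cite[Theorem 1.4]{ILL} it is assumed either that $\binom h2$ divides every $m_k$, or that only one $m_k$ is nonzero and it is at least $\binom h2$. Both are special cases of Theorem~\ref{thm:nonuniform}, which to our knowledge is new in this generality. Coregliano~\cite{Cor} made the analogous improvement to the divisibility condition in the blow-up theorem of Conlon and Lee~\cite{CL}.

The proof in~\cite{ILL} first invokes the theorem that Sidorenko's inequality need only be tested on regular graphons (Szegedy~\cite{Sze}, Coregliano and Razborov~\cite[Theorem 8.2]{CR}). It then shows that the kernel counting copies of $\Theta$ is locally dense, by adding one path at a time and applying the graphon form~\cite{BSW} of Reiher's lemma~\cite{Reiher} at each step. Non-uniform substitutions are handled by H\"older's inequality over all $h!$ relabellings, followed by a separate argument for each of the two cases. A later proof by Zhao~\cite{Zhao} replaces the induction with the Schur product theorem for kernels, and keeps the regularization theorem, the H\"older step and the two cases.

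We use none of these tools. Cutting all paths of $\Theta$ at their midpoints simultaneously writes the relevant quadratic form as an average of squares, and local density follows at once (Lemma~\ref{lem:key}). This needs only a lower bound on the degrees of the host graph, which can be arranged by deleting vertices (Lemma~\ref{lem:mindeg}). The same average of squares, combined with Jensen's inequality, gives Theorem~\ref{thm:nonuniform} with no case distinction. Only textbook inequalities are used without proof.

The plan of passing to large minimum degree and counting $H$ in an auxiliary weighted graph is that of Conlon, Kim, Lee and Lee~\cite[Section 3]{CKLL}. They first bound the maximum degree by a lemma of Fox, a step which Lemma~\ref{lem:mindeg} avoids. Cutting a single path at its midpoint already appears in~\cite{ILL}; see also~\cite{CLM}. Our use of expected logarithms follows the method of Li and Szegedy~\cite{LS}, and bounding them through negative moments also occurs in work of R.~Li~\cite[Lemma 4.1]{RLi}.

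\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the reduction to large minimum degree and two standard facts on weighted graphs. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:aux} and Theorem~\ref{thm:nonuniform} in Section~\ref{sec:jensen}. We close with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}
Our substitute for regularization combines the familiar deletion of low-degree vertices with the tensor power trick, which in this context goes back to Sidorenko~\cite{Sid91}. We write $\delta(G)$ for the minimum degree of $G$.

\begin{lemma}\label{lem:mindeg}
Suppose that $t_F(G)\ge d^{e(F)}$ whenever $d>0$ and $\delta(G)\ge d\,v(G)$. Then $F$ is Sidorenko.
\end{lemma}
\begin{proof}
Isolated vertices do not affect $t_F$, and matchings are Sidorenko. So we may assume that $v=v(F)$ and $e=e(F)$ satisfy $v<2e$. We show by induction on $n$ that every graph $G$ with $n$ vertices and $m$ edges satisfies
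\begin{equation}\label{eq:weak}
\hom(F,G)\ge (m/e)^e\,n^{v-2e}.
\end{equation}
This is trivial if $m=0$, so let $m>0$ and hence $n\ge2$. If $\delta(G)\ge m/(en)$, then \eqref{eq:weak} is the hypothesis with $d=m/(en^2)$. Otherwise, delete a vertex of degree less than $m/(en)$. By induction,
\[
\hom(F,G)\ge (m/e)^e\,n^{v-2e}\cdot\Bigl(1-\frac1{en}\Bigr)^{e}\Bigl(1-\frac1n\Bigr)^{v-2e},
\]
and \eqref{eq:weak} follows because $(1-\frac1{en})^e\ge1-\frac1n$ and $v-2e\le-1$.

Inequality \eqref{eq:weak} says that $t_F(G)\ge(2e)^{-e}t_{K_2}(G)^e$. Apply it to the graph $G^{\otimes s}$ on $V(G)^s$ in which two tuples are adjacent when they are adjacent in every coordinate. Since $t_J(G^{\otimes s})=t_J(G)^s$ for every graph $J$, we get $t_F(G)\ge(2e)^{-e/s}t_{K_2}(G)^e$. Let $s\to\infty$.
\end{proof}

A \emph{weighted graph} on a finite set $V$ is a symmetric function $K\colon V^2\to[0,1]$. A subscript on $\E$ indicates an average over independent uniform elements of $V$. For a graph $H$ on $[h]$ and a function $w\colon V\to[0,\infty)$, put
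\[
t_H(K)=\E_{x_1,\dots,x_h}\prod_{ij\in E(H)}K(x_i,x_j),\qquad
\langle w,Kw\rangle=\sum_{x,y\in V}w(x)w(y)K(x,y),
\]
and $|w|=\sum_x w(x)$. We call $K$ \emph{$\rho$-locally dense} if $\langle w,Kw\rangle\ge\rho|w|^2$ for all such $w$.

The next two lemmas are known, and we prove them only for completeness. The first restates the hypothesis of Theorem~\ref{thm:uniform} for weighted graphs, by the usual sampling argument (compare \cite[Lemma 3.2]{CKLL} and \cite[Lemma 2.6]{BSW}).

\begin{lemma}\label{lem:weighted}
If $H$ is KNRS and $K$ is $\rho$-locally dense with $\rho>0$, then $t_H(K)\ge\rho^{e(H)}$.
\end{lemma}
\begin{proof}
Fix $\sigma\in(0,\rho)$ and $\eta\in(0,1)$, and let $\varepsilon=\varepsilon(\sigma,\eta,H)$. Form a random graph $\Gamma$ on $N$ vertices by taking $N/|V|$ copies of each element of $V$ and joining distinct copies of $x$ and $y$ independently with probability $K(x,y)$. If $U\subseteq V(\Gamma)$ contains $w(x)$ copies of each $x$, then
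\[
\E\, e(\Gamma[U])\ge\tfrac12\bigl(\langle w,Kw\rangle-|U|\bigr)\ge\tfrac12\bigl(\rho|U|^2-|U|\bigr).
\]
For $|U|\ge\varepsilon N$ this exceeds $\sigma\binom{|U|}2$ by $\Omega(N^2)$. By the Chernoff--Hoeffding bound, $\Gamma$ is therefore $(\varepsilon,\sigma)$-dense with probability at least $1-2^N\exp(-\Omega(N^2))=1-o(1)$. Almost all maps $V(H)\to V(\Gamma)$ are injective, so
\[
t_H(K)+o(1)=\E\, t_H(\Gamma)\ge(1-o(1))(1-\eta)\sigma^{e(H)}.
\]
Let $N\to\infty$, and then $\eta\to0$ and $\sigma\to\rho$.
\end{proof}

Theorem~\ref{thm:nonuniform} needs only the case of cliques~\cite{KNRS}, where no sampling is required.

\begin{lemma}\label{lem:clique}
If $K$ is $\rho$-locally dense with $\rho>0$, then $t_{K_h}(K)\ge\rho^{\binom h2}$.
\end{lemma}
\begin{proof}
We show that $\sum_{x\in V^h}\prod_iw(x_i)\prod_{i<j}K(x_i,x_j)\ge\rho^{\binom h2}|w|^h$ for all $w\ge0$; the lemma is the case $w\equiv1/|V|$. This is clear for $h=1$. For $h\ge2$ we may assume $|w|=1$. Fixing $x_h=y$ and applying induction to $w(\cdot)K(\cdot,y)$, and then using convexity, we see that the sum is at least
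\[
\rho^{\binom{h-1}2}\sum_yw(y)\Bigl(\sum_xw(x)K(x,y)\Bigr)^{h-1}
\ge\rho^{\binom{h-1}2}\langle w,Kw\rangle^{h-1}\ge\rho^{\binom h2}.\qedhere
\]
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
Throughout this section, $G$ is a graph on a set $V$ of $n$ vertices with $\delta(G)\ge dn>0$. By Lemma~\ref{lem:mindeg}, a graph $F$ is Sidorenko as soon as $t_F(G)\ge d^{e(F)}$ for all such $G$ and $d$.

\subsection{Locally dense auxiliary graph}\label{sec:aux}
Let $W^k(x,y)$ be the number of walks of length $k$ from $x$ to $y$ in $G$, divided by $n^{k-1}$. A walk of length $2k$ splits at its midpoint, and at least $(dn)^k$ walks of length $k$ start at each vertex. Hence
\begin{equation}\label{eq:walks}
W^{2k}(x,y)=\E_z\,W^k(x,z)W^k(y,z)\qquad\text{and}\qquad \E_z\,W^k(x,z)\ge d^k.
\end{equation}
If the paths of $\Theta$ have lengths $2k_1,\dots,2k_r$, define the weighted graph
\[
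W^\Theta(x,y)=\prod_{i=1}^rW^{2k_i}(x,y).
\]
We allow $r=0$, in which case $W^\Theta\equiv1$. Both theorems come from the following lemma.

\begin{lemma}\label{lem:key}
Let $\Theta'$ be obtained from an even generalized theta graph $\Theta$ by deleting some or all of its paths. Then for every $w\colon V\to[0,\infty)$,
\[
\langle w,W^\Theta w\rangle\ge d^{\,e(\Theta)-e(\Theta')}\langle w,W^{\Theta'}w\rangle.
\]
In particular, deleting all paths shows that $W^\Theta$ is $d^{e(\Theta)}$-locally dense.
\end{lemma}
\begin{proof}
Say that $\Theta'$ keeps the first $s$ paths. We use \eqref{eq:walks}, and move the average over $z_{s+1},\dots,z_r$ inside the square by the Cauchy--Schwarz inequality:
\begin{align*}
\langle w,W^\Theta w\rangle
&=\E_{z_1,\dots,z_r}\Bigl(\sum_xw(x)\prod_{i\le r}W^{k_i}(x,z_i)\Bigr)^2\\
&\ge\E_{z_1,\dots,z_s}\Bigl(\sum_xw(x)\prod_{i\le s}W^{k_i}(x,z_i)\prod_{i>s}\E_{z_i}W^{k_i}(x,z_i)\Bigr)^2\\
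&\ge d^{\,2k_{s+1}+\dots+2k_r}\langle w,W^{\Theta'}w\rangle.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Averaging first over the internal vertices of the paths gives $t_{H[\Theta]}(G)=t_H(W^\Theta)$. By Lemmas~\ref{lem:key} and~\ref{lem:weighted}, this is at least $d^{e(\Theta)e(H)}=d^{e(H[\Theta])}$. Now apply Lemma~\ref{lem:mindeg}.
\end{proof}

\subsection{Uniformization via Jensen's inequality}\label{sec:jensen}
We compare $H'$ with the substitution of $K_h$ in which every pair of vertices receives exactly one path of each length that is used.

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Let $V(H)=[h]$ and $L=\{k:m_k>0\}$. We may assume that $H$ has an edge, so $h\ge2$. Let $\Theta$ have one path of length $2k$ for each $k\in L$. By Lemmas~\ref{lem:key} and~\ref{lem:clique},
\begin{equation}\label{eq:Z}
Z:=t_{K_h}(W^\Theta)\ge d^{\binom h2e(\Theta)}>0.
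\end{equation}
Choose $X=(X_1,\dots,X_h)\in V^h$ at random, with
\[
\mathbb P(X=x)=\frac1{n^hZ}\prod_{i<j}W^\Theta(x_i,x_j).
\]
For $k\in L$ and $i\ne j$ we have $W^{2k}(X_i,X_j)>0$ with probability one, and by symmetry $\lambda_k:=\E\log W^{2k}(X_i,X_j)$ does not depend on the pair $ij$.

To bound $\lambda_k$, let $\Theta'$ be $\Theta$ without its path of length $2k$. Given $X_3,\dots,X_h$, the probability that $(X_1,X_2)=(x,y)$ is proportional to $w(x)w(y)W^\Theta(x,y)$, where $w(x)=\prod_{j\ge3}W^\Theta(x,X_j)$. So Lemma~\ref{lem:key} gives
\[
\E\Bigl[\frac1{W^{2k}(X_1,X_2)}\Bigm|X_3,\dots,X_h\Bigr]
\le\frac{\langle w,W^{\Theta'}w\rangle}{\langle w,W^\Theta w\rangle}\le d^{-2k},
\]
and by Jensen's inequality
\begin{equation}\label{eq:lambda}
\lambda_k\ge-\log\E\bigl[1/W^{2k}(X_1,X_2)\bigr]\ge2k\log d.
\end{equation}

Let $m_{ij,k}$ be the number of paths of length $2k$ substituted for $ij$, with $m_{ij,k}=0$ if $ij\notin E(H)$. Thus $\sum_{i<j}m_{ij,k}=m_k$. Reading $0^0$ as $1$, and discarding the tuples outside the support of $X$, we have
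\[
t_{H'}(G)=\frac1{n^h}\sum_{x\in V^h}\prod_{k\in L}\prod_{i<j}W^{2k}(x_i,x_j)^{m_{ij,k}}
\ge Z\cdot\E\prod_{k\in L}\prod_{i<j}W^{2k}(X_i,X_j)^{m_{ij,k}-1}.
\]
By Jensen's inequality, the last expectation is at least $\exp\bigl(\sum_{k\in L}(m_k-\binom h2)\lambda_k\bigr)$. The coefficients $m_k-\binom h2$ are nonnegative by assumption, so \eqref{eq:Z} and \eqref{eq:lambda} yield
\[
t_{H'}(G)\ge\prod_{k\in L}d^{\,2k\binom h2}\,d^{\,2k(m_k-\binom h2)}=d^{e(H')}.
\]
Lemma~\ref{lem:mindeg} now shows that $H'$ is Sidorenko.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The proof of Theorem~\ref{thm:uniform} uses only that $\Theta$ consists of two mirror images of a tree, so it gives a little more.

\begin{prop}
Let $T$ be a tree, let $a\in V(T)$, and let $I\subseteq V(T)\setminus\{a\}$ be independent. Let $D$ consist of two copies of $T$ identified along $I$, rooted at the two copies of $a$. If $H$ is KNRS, then $H[D]$ is Sidorenko.
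\end{prop}
\begin{proof}
Let $G$ be as in Section~\ref{sec:proofs}. For $x\in V$ and $z\in V^I$, let $f(x,z)$ be the probability that a uniformly random map $V(T)\to V$ sending $a$ to $x$ and $I$ to $z$ is a homomorphism. Then $t_{H[D]}(G)=t_H(K)$ for $K(x,y)=\E_zf(x,z)f(y,z)$. Mapping $T$ greedily from $a$ gives $\E_zf(x,z)\ge d^{e(T)}$. Hence $\langle w,Kw\rangle=\E_z\bigl(\sum_xw(x)f(x,z)\bigr)^2\ge d^{e(D)}|w|^2$ for all $w\ge0$, and Lemmas~\ref{lem:weighted} and~\ref{lem:mindeg} apply.
\end{proof}

In Theorem~\ref{thm:nonuniform}, the assumption on $m_k$ serves only to fix the sign of the coefficient of $\lambda_k$. Removing it altogether would show that the $1$-subdivision of every graph is Sidorenko, a problem posed in~\cite{CKLL}. Our argument does not settle that problem.

\begin{thebibliography}{99}
\small
\bibitem{BSW} D.~Brada\v{c}, B.~Sudakov and Y.~Wigderson. Counting subgraphs in locally dense graphs. arXiv:2406.12418, 2024.
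\bibitem{CLM} H.~Chen, Y.~Lin and J.~Ma. Kohayakawa--Nagle--R\"odl--Schacht conjecture for subdivisions. arXiv:2407.10861, 2024.
\bibitem{CKLL} D.~Conlon, J.~H.~Kim, C.~Lee and J.~Lee. Some advances on Sidorenko's conjecture. \emph{J. Lond. Math. Soc.}, 98:593--608, 2018.
\bibitem{CL} D.~Conlon and J.~Lee. Sidorenko's conjecture for blow-ups. \emph{Discrete Anal.}, Paper No.~2, 2021.
\bibitem{Cor} L.~N.~Coregliano. Left-cut-percolation and induced-Sidorenko bigraphs. arXiv:2205.14703, 2022.
\bibitem{CR} L.~N.~Coregliano and A.~A.~Razborov. Biregularity in Sidorenko's conjecture. arXiv:2108.06599, 2021.
\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits. Cube-supersaturated graphs and related problems. In \emph{Progress in Graph Theory}, pages 203--218. Academic Press, 1984.
\bibitem{ILL} S.~Im, R.~Li and H.~Liu. Sidorenko's conjecture for subdivisions and theta substitutions. arXiv:2408.03491, 2024.
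\bibitem{KNRS} Y.~Kohayakawa, B.~Nagle, V.~R\"odl and M.~Schacht. Weak hypergraph regularity and linear hypergraphs. \emph{J. Combin. Theory Ser. B}, 100:151--160, 2010.
\bibitem{LS} J.~L.~X.~Li and B.~Szegedy. On the logarithmic calculus and Sidorenko's conjecture. arXiv:1107.1153, 2011.
\bibitem{RLi} R.~Li. Some advances on the Kohayakawa--Nagle--R\"odl--Schacht conjecture. arXiv:2612.09732, 2026.
\bibitem{OpenAI} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{Reiher} C.~Reiher. Counting odd cycles in locally dense graphs. \emph{J. Combin. Theory Ser. B}, 105:1--5, 2014.
\bibitem{Sid91} A.~Sidorenko. Inequalities for functionals generated by bipartite graphs. \emph{Diskret. Mat.}, 3:50--65, 1991.
\bibitem{Sid93} A.~Sidorenko. A correlation inequality for bipartite graphs. \emph{Graphs Combin.}, 9:201--204, 1993.
\bibitem{Sze} B.~Szegedy. Sparse graph limits, entropy maximization and transitive graphs. arXiv:1504.00858, 2015.
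\bibitem{Zhao} Y.~Zhao. $L^p$-form of the KNRS conjecture. arXiv:2606.30010, 2026.
\end{thebibliography}
\end{document}
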